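\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,dsfont,mathrsfs,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\Ra}{\mathcal{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\n}[1]{\|#1\|}
\newcommand{\abs}[1]{\vert #1\vert}
\newcommand{\ind}{\mathds{1}}
\newcommand{\SVM}{\mathsf{SVM}}
\newcommand{\Ext}{\mathrm{Ext}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[Stability of vector measures via the minimax theorem]{Stability of vector measures\\ via the minimax theorem}
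\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Banach space $X$ has the $\kappa$-$\SVM$ property if nearly additive $X$-valued functions on set algebras of cardinality less than $\kappa$ are uniformly close to additive ones. Kochanek showed that $(\lambda,\kappa)$-injective spaces have this property with constant $24\lambda K$, where $K$ is the Kalton--Roberts constant. We give a short proof, with constant $\lambda K$, which uses only the minimax and Hahn--Banach theorems. It needs no twisted sums or expander graphs. The Kalton--Roberts theorem is not assumed: it comes out as a special case, with the bound $K\leq 9$. We also give direct proofs of Kochanek's three-space theorem, now for every cardinal, and of his characterisations of the $\kappa$-$\SVM$ and $\SVM$ properties.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
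\noindent
Whether a nearly additive set function must be close to an additive one depends on the geometry of the space in which it takes values. This dependence was studied by Kochanek \cite{kochanek}, whose terminology we adopt. Let $\F$ be an algebra of subsets of a non-empty set $\Om$ and let $X$ be a real Banach space. A function $\nu\colon\F\to X$ is $\delta$-{\it additive} if
$$
\n{\nu(A\cup B)-\nu(A)-\nu(B)}\leq\delta\quad\mbox{for all disjoint }A,B\in\F,
$$
and it is a {\it measure} if it is $0$-additive. Measures need not be bounded.

\begin{definition}
Let $v(\F,X)\in[0,\infty]$ be the supremum, over all $1$-additive $\nu\colon\F\to X$, of the uniform distance from $\nu$ to the set of $X$-valued measures. For a cardinal $\kappa$ put
$$
v(\kappa,X)=\sup_{\abs{\F}<\kappa}v(\F,X),\qquad v(X)=\sup_{\F}v(\F,X).
$$
The space $X$ has the $\kappa$-$\SVM$ ({\it stability of vector measures}) {\it property} if $v(\kappa,X)<\infty$, and the $\SVM$ {\it property} if $v(X)<\infty$.
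\end{definition}

\begin{definition}[cf. \cite{aviles}]
The space $X$ is $\kappa$-{\it injective} if, whenever $E_0$ is a closed subspace of a Banach space $E$ of density less than $\kappa$, each operator $t\colon E_0\to X$ extends to an operator $T\colon E\to X$. It is $(\lambda,\kappa)$-{\it injective} if one can always arrange that $\n{T}\leq\lambda\n{t}$.
\end{definition}

Here density means the least cardinality of a set with dense linear span. This is the usual density character in infinite dimensions, and it keeps the definition from being vacuous when $\kappa\leq\omega$.

The subject begins with the theorem of Kalton and Roberts \cite{kalton_roberts} that $K:=v(\R)$ is finite. Their proof recombines sets along the edges of concentrators, that is, sparse bipartite graphs with an expansion property. Their bound $44.5$ was lowered to $38.8$ by Bondarenko, Prymak and Radchenko \cite{BPR} and recently to $18.70835$ by Ho and Kania \cite{ho_kania}; a closely related constant is estimated in \cite{FFT}. All these arguments use expanding graphs. Gnacik, Guzik and Kania \cite{GGK} showed that $K\geq 3$. (Some of these authors normalise by $\nu(\varnothing)=0$, which we do not require.)

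The central result of \cite{kochanek} is the following vector-valued extension.

\begin{theorem}[Kochanek {\cite[Theorem 5.3]{kochanek}}]\label{old}
If $X$ is $(\lambda,\kappa)$-injective, then $v(\kappa,X)\leq 24\lambda K$. If $\kappa$ has uncountable cofinality, then every $\kappa$-injective space has the $\kappa$-$\SVM$ property.
\end{theorem}

The original proof, which is the only one we know of, starts from the Kalton--Roberts theorem and turns $\nu$ into a zero-linear map on an auxiliary normed space. It then forms the associated twisted sum, replaces the quasi-norm by a norm, completes, renorms by a theorem of Pe\l czy\'nski, and obtains a projection from a quantitative characterisation of $\kappa$-injectivity given in \cite{aviles}.

Our purpose is to replace this whole chain, including the Kalton--Roberts theorem, by two short steps. First, a symmetric zero-sum game shows that $\nu$ almost respects every linear relation between characteristic functions. This says that $\nu$ defines a bounded operator on a subspace of $\ell_1(\F)$. Second, we extend this operator and subtract the extension from $\nu$; what remains is a measure.

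Both steps have antecedents. Linear relations are the usual dual form of the scalar problem (see, {\it e.g.}, \cite[\S 2]{ho_kania}). The device of playing against an equilibrium with independent samples of the opponent's strategy is borrowed from the analysis of auctions by Feldman, Fu, Gravin and Lucier \cite{FFGL}. Correa and Cristi \cite{correa_cristi}, in their work on prophet inequalities, compare a random vector with the coordinatewise maximum of two independent ones. We are not aware of an earlier use of these ideas for nearly additive functions. Replacing twisted sums by operators on a subspace of $\ell_1(\Gamma)$ is a standard homological technique; see \cite[Proposition 3.1]{kalton_pelczynski}.

The two steps occupy Sections 2 and 3, which together contain the entire proof of Theorem \ref{old}, in the sharper form of Theorem \ref{main}. The later sections treat the other structural theorems of \cite{kochanek}. In Section 4 we prove the three-space theorem without its cofinality assumption. Section 5 characterises stability by twisted sums and quasi-linear maps, and Section 6 deals with spaces complemented in their biduals. Section 7 contains some closing comments. No result of \cite{kochanek} or \cite{kalton_roberts} is used without proof.

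Throughout, operators are bounded and linear, whereas linear maps may be unbounded. We write $(e_A)_{A\in\F}$ for the unit vectors of $\ell_1(\F)$. Results of \cite{kochanek} are numbered as in its arXiv version.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An inequality for nearly additive functions}
\noindent
By a {\it relation} we mean a finitely supported real family $a=(a_A)_{A\in\F}$ with $\sum_Aa_A\ind_A=0$. We shall use von Neumann's minimax theorem \cite{neumann} in the following form: if $\mathcal{C}$ is a non-empty compact convex polytope and $G$ is a bilinear form, then
$$
\min_{Q\in\mathcal{C}}\max_{P\in\mathcal{C}}G(P,Q)=\max_{P\in\mathcal{C}}\min_{Q\in\mathcal{C}}G(P,Q).
$$

\begin{lemma}\label{key}
If $\nu\colon\F\to X$ is $1$-additive, then every relation $a$ satisfies
$$
\Bigl\|\sum_Aa_A\nu(A)\Bigr\|\leq 9\sum_A\abs{a_A}.
$$
\end{lemma}

\begin{proof}
After composing $\nu$ with a norming functional, it suffices to bound $\sum_Aa_A\nu(A)$ from above when $X=\R$. Only finitely many sets are involved, so we may assume that $\Om$ is finite and $\F=2^\Om$. We also normalise so that $\sum_A\abs{a_A}=1$.

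Let $A$ now denote a random set, equal to $B$ with probability $\abs{a_B}$, and let $\e=\pm1$ be the sign of its coefficient. We must show that $\E\,\e\nu(A)\leq 9$. Since $a$ is a relation,
\begin{equation}\label{balance}
\Prob(p\in A,\ \e=1)=\Prob(p\in A,\ \e=-1)\quad\mbox{for each }p\in\Om.
\end{equation}
For $u\in\R^\Om$ put $\varphi(u)=\nu(\{u>0\})-\nu(\{u<0\})$. This function is odd, and splitting both sets along $A$ gives
\begin{equation}\label{split}
\varphi(u\ind_A)+\varphi(u\ind_{\Om\setminus A})\leq\varphi(u)+2.
\end{equation}

\vspace*{1mm}\noindent
{\it The game.} Fix $n\in\N$. Let $\mathcal{C}$ be the polytope of those probability distributions on $\{1,\ldots,n\}^\Om$ under which each single coordinate is uniformly distributed, and let
$$
G(P,Q)=\sum_{x,y}P(x)Q(y)\varphi(x-y).
$$
As $\varphi$ is odd, $G(P,P)=0$ for all $P$. By the minimax theorem there is a $Q\in\mathcal{C}$ such that $G(P,Q)\leq 0$ for every $P\in\mathcal{C}$.

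\vspace*{1mm}\noindent
{\it A reply to $Q$.} Take random vectors $y_1,y_2,y_3$ with distribution $Q$, independent of each other and of $A$. Define
$$
x(p)=\begin{cases}
\max\{y_2(p),y_3(p)\} & \mbox{if }p\in A\mbox{ and }\e=1,\\
\min\{y_2(p),y_3(p)\} & \mbox{if }p\in A\mbox{ and }\e=-1,\\
y_2(p) & \mbox{if }p\notin A.
\end{cases}
$$
By \eqref{balance} the first two cases are equally likely, and a fair choice between the maximum and the minimum of two numbers is a fair choice between the numbers themselves. Hence each $x(p)$ is uniformly distributed. Since $x$ is independent of $y_1$, the vector $u=x-y_1$ satisfies $\E\,\varphi(u)\leq 0$. Moreover, $u\ind_{\Om\setminus A}=(y_2-y_1)\ind_{\Om\setminus A}$ changes sign when $y_1$ and $y_2$ are interchanged, so $\E\,\varphi(u\ind_{\Om\setminus A})=0$. Thus \eqref{split} yields
\begin{equation}\label{two}
\E\,\varphi(u\ind_A)\leq 2.
\end{equation}

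\vspace*{1mm}\noindent
{\it Symmetry.} For $i=1,2,3$ let
$$
A_i=\{p\in A\colon \e y_i(p)>\e y_j(p)\mbox{ for both }j\neq i\}.
$$
The number $\alpha=\E\,\e\nu(A_i)$ does not depend on $i$. Put $\beta=\E\,\e\nu(A_2\cup A_3)$.

Outside an event of probability at most $3\abs{\Om}/n$, the values $y_1(p),y_2(p),y_3(p)$ are distinct for every $p$. In that case $A_1,A_2,A_3$ partition $A$. Also $\e u=\max\{\e y_2,\e y_3\}-\e y_1$ on $A$, which is negative on $A_1$ and positive on $A_2\cup A_3$, whence
$$
\varphi(u\ind_A)=\e\nu(A_2\cup A_3)-\e\nu(A_1).
$$
Since $\nu$ is a fixed function on a finite algebra, the exceptional event contributes only $o(1)$ to our expectations as $n\to\infty$. So \eqref{two} reads $\beta\leq\alpha+2+o(1)$, while $1$-additivity gives $2\alpha\leq\beta+1$. It follows that $\alpha\leq 3+o(1)$ and $\beta\leq 5+o(1)$. Using $1$-additivity once more, we get
$$
\E\,\e\nu(A)\leq\alpha+\beta+1+o(1)\leq 9+o(1).
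$$
The left-hand side does not depend on $n$, and the lemma follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{From $\kappa$-injectivity to the $\kappa$-$\SVM$ property}
\noindent
We can now prove Theorem \ref{old} without the factor $24$, together with the Kalton--Roberts theorem.

\begin{theorem}\label{main}
We have $K\leq 9$. For every cardinal $\kappa$ and every $(\lambda,\kappa)$-injective Banach space $X$,
$$
v(\kappa,X)\leq\lambda K.
$$
If $\kappa$ has uncountable cofinality, then every $\kappa$-injective space has the $\kappa$-$\SVM$ property.
\end{theorem}

\begin{proof}
Let $\Ra_\F$ be the closure of the space of relations in $\ell_1(\F)$, and let $\nu\colon\F\to X$ be $1$-additive. By Lemma \ref{key}, the map $a\mapsto\sum_Aa_A\nu(A)$ extends from the relations to an operator $t\colon\Ra_\F\to X$ with $\n{t}\leq 9$. Suppose that an operator $T\colon\ell_1(\F)\to X$ extends $t$, and put
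$$
\mu(A)=\nu(A)-Te_A\quad\mbox{for }A\in\F.
$$
If $A$ and $B$ are disjoint, then $d=e_{A\cup B}-e_A-e_B$ is a relation, so
$$
\mu(A\cup B)-\mu(A)-\mu(B)=td-Td=0.
$$
Thus $\mu$ is a measure within distance $\n{T}$ of $\nu$. For $X=\R$ the Hahn--Banach theorem supplies such a $T$ with $\n{T}\leq 9$. Hence $K\leq 9$.

For general $X$ we in fact have $\n{t}\leq K$. Indeed, if $a$ is a relation and $m$ is a scalar measure, then $\sum_Aa_Am(A)=0$, as this is the integral of the zero function. So, for $x^\ast\in X^\ast$ of norm one,
$$
\abs{x^\ast(ta)}=\Bigl|\sum_Aa_A\bigl(x^\ast\nu(A)-m(A)\bigr)\Bigr|\leq\n{a}_1\sup_A\abs{x^\ast\nu(A)-m(A)},
$$
and the infimum of the right-hand side over $m$ is at most $K\n{a}_1$. If $X$ is $(\lambda,\kappa)$-injective and $\abs{\F}<\kappa$, then $\ell_1(\F)$ has density less than $\kappa$, so $T$ can be chosen with $\n{T}\leq\lambda K$. This proves that $v(\kappa,X)\leq\lambda K$.

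For the last assertion we recall the standard reason why a $\kappa$-injective space is $(\lambda,\kappa)$-injective for some $\lambda$. If it were not, there would be norm-one operators $t_n$ into $X$, defined on closed subspaces of spaces $E_n$ of density less than $\kappa$, with no extensions to $E_n$ of norm at most $n$. As $\kappa$ has uncountable cofinality, the $\ell_1$-sum of the $E_n$ has density less than $\kappa$. The operator $(x_n)\mapsto\sum_nt_nx_n$ therefore extends to this sum, and restricting the extension to $E_n$ gives a contradiction for large $n$.
\end{proof}

\begin{remark}\label{local}
For a single algebra $\F$ the proof shows two things which will be used in Section 5. First, Lemma \ref{key} holds with $K$ in place of $9$. (The passage from the scalar constant to this estimate also occurs in the proof of \cite[Theorem 5.3]{kochanek}.) Second, if every operator $t\colon\Ra_\F\to X$ has an extension to $\ell_1(\F)$ of norm at most $\lambda\n{t}$, then $v(\F,X)\leq\lambda K$.
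\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The $\kappa$-$\SVM$ property is a three-space property}
\noindent
For $\kappa$ of uncountable cofinality, the qualitative part of the next result is \cite[Theorem 7.1]{kochanek}, where it is derived from the long homology sequence. It is enough to correct $\nu$ twice, first in the quotient and then in the subspace.

\begin{theorem}\label{3sp}
Let $Y$ be a closed subspace of a Banach space $Z$. If $v(\F,Z/Y)<b$ and $v(\F,Y)<c$, then $v(\F,Z)\leq b+c+3bc$. Consequently, for every cardinal $\kappa$, if $Y$ and $Z/Y$ have the $\kappa$-$\SVM$ property, then so does $Z$. The same holds for the $\SVM$ property.
\end{theorem}

\begin{proof}
Let $q\colon Z\to Z/Y$ be the quotient map and let $\sigma$ be a linear, possibly unbounded, right inverse of $q$. Given a $1$-additive $\nu\colon\F\to Z$, choose a measure $\mu_1\colon\F\to Z/Y$ at distance less than $b$ from $q\nu$. Then choose $z_A\in Z$ with $qz_A=q\nu(A)-\mu_1(A)$ and $\n{z_A}\leq b$. The function
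$$
A\mapsto\nu(A)-\sigma\mu_1(A)-z_A
$$
takes values in $Y$ and is $(1+3b)$-additive, so it lies within $(1+3b)c$ of a measure $\mu_2$. The measure $\sigma\mu_1+\mu_2$ then lies within $b+(1+3b)c$ of $\nu$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Characterisation by twisted sums and quasi-linear maps}
\noindent
Recall that $\Ext(E,X)=0$ means that every exact sequence $0\to X\to Z\to E\to 0$ of Banach spaces splits. That is, the surjection has a bounded linear right inverse or, equivalently, the embedding has a bounded linear left inverse.

Let $S(\F)$ be the space of $\F$-simple functions with the supremum norm, and let $B(\F)$ be its completion. If $s\geq 0$ has positive values $c_1<\ldots<c_k$, and $c_0=0$, then $s=\sum_j(c_j-c_{j-1})\ind_{\{s\geq c_j\}}$. Applying this to $s^+$ and $s^-$, we obtain for each $s\in S(\F)$ a canonical representation
\begin{equation}\label{layer}
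s=\sum_ja_j\ind_{A_j}\quad\mbox{with}\quad\sum_j\abs{a_j}\leq 2\n{s}.
\end{equation}
In particular, integration against a bounded vector measure defines an operator on $B(\F)$.

\begin{proposition}\label{ext}
For every set algebra $\F$ and every Banach space $X$ we have $v(\F,X)<\infty$ if and only if $\Ext(B(\F),X)=0$.
\end{proposition}

\begin{proof}
Suppose that $v(\F,X)<\infty$, and let $q\colon Z\to B(\F)$ be a surjective operator with kernel isomorphic to $X$. Our assumption is invariant under isomorphisms, so we may take $\ker q=X$. Choose a linear right inverse $\sigma$ of $q$ and, by the open mapping theorem, a bounded family $(z_A)$ with $qz_A=\ind_A$. The function $A\mapsto z_A-\sigma\ind_A$ takes values in $X$ and is $3\sup_A\n{z_A}$-additive, so it lies at finite distance from a measure $\mu\colon\F\to X$. Then $m(A)=\sigma\ind_A+\mu(A)$ is a bounded measure with $qm(A)=\ind_A$. Integration against $m$ is a bounded right inverse of $q$.

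For the converse, note that $e_A\mapsto\ind_A$ induces an isomorphism $\ell_1(\F)/\Ra_\F\to B(\F)$: its inverse is integration against the bounded measure $A\mapsto e_A+\Ra_\F$. Given an operator $t\colon\Ra_\F\to X$, form the push-out
$$
Z=\bigl(X\oplus_1\ell_1(\F)\bigr)\big/\{(ta,-a)\colon a\in\Ra_\F\}.
$$
The maps $x\mapsto[x,0]$ and $[x,a]\mapsto a+\Ra_\F$ make $0\to X\to Z\to\ell_1(\F)/\Ra_\F\to 0$ exact. If $\Ext(B(\F),X)=0$, the embedding has a bounded left inverse $r$, and $a\mapsto r[0,a]$ extends $t$ to $\ell_1(\F)$. So the map which restricts operators $\ell_1(\F)\to X$ to $\Ra_\F$ is surjective. The open mapping theorem and Remark \ref{local} now give $v(\F,X)<\infty$.
\end{proof}

The characterisation in \cite[Corollary 7.6]{kochanek} is a uniform version of this statement. For a map $f\colon S(\F)\to X$ which is homogeneous with respect to all real scalars, consider the inequality
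\begin{equation}\label{zero}
\Bigl\|f\Bigl(\sum_{i=1}^ns_i\Bigr)-\sum_{i=1}^nf(s_i)\Bigr\|\leq\sum_{i=1}^n\n{s_i}\quad\mbox{for }s_1,\ldots,s_n\in S(\F).
\end{equation}
Let $k(\F,X)$ be the infimum of those $b$ for which every such $f$ satisfying \eqref{zero} for $n=2$ (a {\it quasi-linear} map) admits a linear map $h$ with $\n{f(s)-h(s)}\leq b\n{s}$ for all $s$. Define $z(\F,X)$ in the same way for maps satisfying \eqref{zero} for all $n$ ({\it zero-linear} maps). In \cite{kochanek} the norm of $s$ is the infimum of $\sum_j\abs{a_j}$ over all representations $s=\sum_ja_j\ind_{A_j}$. By \eqref{layer} it lies between $\n{s}$ and $2\n{s}$, so this choice alters $k$ and $z$ by a factor of at most $2$.

\begin{proposition}\label{quasi}
We have
$$
z(\F,X)\leq k(\F,X)\leq 4v(\F,X)+6\quad\mbox{and}\quad v(\F,X)\leq 4Kz(\F,X)+1.
$$
Hence the $\kappa$-$\SVM$ property of $X$ is equivalent to each of the conditions $\sup_{\abs{\F}<\kappa}k(\F,X)<\infty$ and $\sup_{\abs{\F}<\kappa}z(\F,X)<\infty$.
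\end{proposition}

\begin{proof}
The first inequality is trivial. For the second we condense the dyadic argument of \cite[Theorem 6.3]{kalton_roberts}. Let $f$ be quasi-linear and let $v>v(\F,X)$. The function $A\mapsto f(\ind_A)$ is $2$-additive, so after subtracting a linear map we may assume that $\n{f(\ind_A)}\leq 2v$ for all $A$. Fix a finite subalgebra $\G$ and put
$$
M=\sup\{\n{f(s)}\colon s\in S(\G),\ 0\leq s\leq 1\}.
$$
Splitting $s$ along the atoms of $\G$ shows that $M<\infty$. For such an $s$ we have $2s=\ind_{\{s\geq 1/2\}}+s'$ with $0\leq s'\leq 1$. Hence $2M\leq 2v+M+2$, that is, $M\leq 2v+2$. As $\G$ was arbitrary, writing $s=s^+-s^-$ gives $\n{f(s)}\leq 4v+6$ whenever $\n{s}\leq 1$.

Finally, let $\nu$ be $1$-additive and put $f(s)=\sum_ja_j\nu(A_j)$, using the representation \eqref{layer}. This map is homogeneous, and $f(\ind_A)=\nu(A)$ for $A\neq\varnothing$. The representation of $\sum_is_i$ minus those of the $s_i$ is a relation of norm at most $4\sum_i\n{s_i}$. By Remark \ref{local}, $f/(4K)$ is therefore zero-linear. A linear map $h$ approximating $f$ gives the measure $A\mapsto h(\ind_A)$ approximating $\nu$, and the empty set is covered by $\n{\nu(\varnothing)}\leq 1$.
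\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Banach spaces complemented in their biduals}
\noindent
The following result contains \cite[Theorem 8.2 and Corollary 8.3]{kochanek}. It also characterises the $\omega$-$\SVM$ property for arbitrary Banach spaces.

\begin{theorem}\label{bidual}
For every Banach space $X$ the following are equivalent:
\begin{itemize}
\item[{\rm (i)}] $X$ has the $\omega$-$\SVM$ property;
\item[{\rm (ii)}] $X^{\ast\ast}$ has the $\SVM$ property;
\item[{\rm (iii)}] $\Ext(\ell_\infty,X^{\ast\ast})=0$;
\item[{\rm (iv)}] $\Ext(X^\ast,\ell_1)=0$.
\end{itemize}
If $X$ is complemented in $X^{\ast\ast}$, they are also equivalent to each of:
\begin{itemize}
\item[{\rm (v)}] $X$ has the $\SVM$ property;
\item[{\rm (vi)}] $\Ext(c_0,X)=0$.
\end{itemize}
\end{theorem}

We prepare the proof with two lemmas. Part (b) of the first is the compactness argument of \cite[Proposition 2.2]{kochanek}.

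\begin{lemma}\label{finite}
Let $X$ be a Banach space. Then:
\begin{itemize}
\item[{\rm (a)}] $v(\omega,X)\leq v(\F,X)$ for every infinite algebra $\F$;
\item[{\rm (b)}] $v(X)\leq\n{P}v(\omega,X)$ for every bounded projection $P$ of $X^{\ast\ast}$ onto $X$;
\item[{\rm (c)}] $v(\omega,X)=v(\omega,X^{\ast\ast})$.
\end{itemize}
\end{lemma}

\begin{proof}
(a): Let $\nu$ be $1$-additive on the subsets of $\{1,\ldots,n\}$. Partition $\Om$ into non-empty sets $B_1,\ldots,B_n\in\F$ and pick $p_i\in B_i$. The function $A\mapsto\nu(\{i\colon p_i\in A\})$ is $1$-additive on $\F$. If a measure $\mu$ lies within $v$ of it, then $I\mapsto\mu(\bigcup_{i\in I}B_i)$ lies within $v$ of $\nu$.

(b): Let $\nu\colon\F\to X$ be $1$-additive and let $v>v(\omega,X)$. The product of the weak$^\ast$ compact balls $\nu(A)+vB_{X^{\ast\ast}}$, $A\in\F$, is compact. Each equation $\mu(A\cup B)=\mu(A)+\mu(B)$, for disjoint $A$ and $B$, defines a closed subset of it. Finitely many such equations involve only a finite subalgebra, so they have a common solution in the product. Hence there is a measure $\mu\colon\F\to X^{\ast\ast}$ within $v$ of $\nu$, and $P\mu$ lies within $\n{P}v$ of $\nu$.

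(c): Let $\F$ be finite and let $D$ be the set of pairs of disjoint members of $\F$. Define $\partial\colon\ell_\infty(\F,X)\to\ell_\infty(D,X)$ by $\partial\nu(A,B)=\nu(A\cup B)-\nu(A)-\nu(B)$. Factor it as $\partial=jU\pi$, where $\pi$ is the quotient map by $\ker\partial$ and $j$ is the inclusion of the range. By definition, $v(\F,X)=\n{U^{-1}}$. This number is finite, as one sees by comparing $\nu$ with the measure that agrees with it on the atoms. So the range of $\partial$ is closed.

Adjoints interchange quotient maps and isometric embeddings. Therefore $\partial^{\ast\ast}=j^{\ast\ast}U^{\ast\ast}\pi^{\ast\ast}$ is, up to isometries, the corresponding factorisation of $\partial^{\ast\ast}$. Since $\partial$ is given by a finite scalar matrix, $\partial^{\ast\ast}$ is the same operator with $X^{\ast\ast}$ in place of $X$. Thus $v(\F,X^{\ast\ast})=\n{(U^{\ast\ast})^{-1}}=\n{U^{-1}}=v(\F,X)$.
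\end{proof}

\begin{lemma}[Jebreen, Jamjoom \& Yost \cite{JJY}]\label{symmetry}
For Banach spaces $Y$ and $Z$ we have $\Ext(Y,Z^\ast)=0$ if and only if $\Ext(Z,Y^\ast)=0$.
\end{lemma}

\begin{proof}
By symmetry, one implication suffices. Assume $\Ext(Y,Z^\ast)=0$ and let $0\to Y^\ast\xrightarrow{\,i\,}W\to Z\to 0$ be exact. Then $i^\ast$ maps the Banach space $(i^\ast)^{-1}(Y)\subset W^\ast$ onto $Y\subset Y^{\ast\ast}$, with kernel isomorphic to $Z^\ast$. So there is an operator $L\colon Y\to W^\ast$ with $i^\ast Ly=y$. The formula $(rw)(y)=(Ly)(w)$ defines a bounded left inverse $r\colon W\to Y^\ast$ of $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bidual}]
Let $Y$ be complemented in its bidual and let $\F$ be any infinite algebra. By Lemma \ref{finite}(a,b) and Proposition \ref{ext},
$$
v(\omega,Y)<\infty\iff v(Y)<\infty\iff\Ext(B(\F),Y)=0.
$$
For $\F=2^\N$ we have $B(\F)=\ell_\infty$. For the algebra of finite and cofinite subsets of $\N$ we have $B(\F)=c$, which is isomorphic to $c_0$.

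Take $Y=X^{\ast\ast}$, which is a dual space and hence complemented in its bidual. In view of Lemma \ref{finite}(c), each of (i), (ii) and (iii) is equivalent to $\Ext(c_0,X^{\ast\ast})=0$. By Lemma \ref{symmetry} this is equivalent to (iv). If $X$ is complemented in $X^{\ast\ast}$, taking $Y=X$ shows that (i), (v) and (vi) are equivalent.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Final remarks}
\begin{enumerate}
\item Theorem \ref{main} and \cite{GGK} give $3\leq K\leq 9$. We do not know the exact value of $K$.

\item No factor smaller than $1$ can be put in front of $\lambda K$ in Theorem \ref{main}, since $\R$ is $(1,\kappa)$-injective for every $\kappa$. By Sobczyk's theorem $c_0$ is $(2,\omega_1)$-injective (see \cite{aviles}), so $v(\omega_1,c_0)\leq 2K\leq 18$. The bound in \cite{kochanek} is $16K$.

\item Theorem \ref{3sp} removes the cofinality assumption which motivates Problem (6) of \cite[\S 9]{kochanek}. The question raised in the same section, whether the $\SVM$ property implies injectivity, is not settled by our arguments.
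\end{enumerate}

\end{document}
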